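\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\calS}{{\mathcal S}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\Bx}{Box}

\begin{document}

\title{The Stanley--Wilf problem for bivincular and boxed patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which bivincular patterns are avoided by at most exponentially
many permutations. They are the patterns in which every adjacency condition
ties two opposite extreme entries and no entry is tied twice. For all other
bivincular patterns the number of avoiders grows at least as fast as the Bell
numbers. The proof rests on an extension of the Marcus--Tardos theorem from
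matrices to arrangements of horizontal and vertical segments.

We also complete the corresponding classification of boxed patterns, left open
by Avgustinovich, Kitaev and Valyuzhenich, by showing that for large $n$ the
boxed pattern $2143$ is avoided by at least $(n!)^{1/1200}$ permutations of
length~$n$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
How many of the $n!$ permutations of length $n$ survive when a pattern is
forbidden? An exact answer is rarely available, so the first thing to ask for is
the order of magnitude. For classical patterns it is always the same. Stanley
and Wilf conjectured that at most $C^n$ permutations survive, and in 2004 Marcus
and Tardos~\cite{MT} proved this, using a reduction of Klazar~\cite{Klazar}.

Adjacency conditions change the picture. In the vincular patterns of Babson and
Steingr\'{\i}msson~\cite{BS}, two entries may be required to be adjacent in
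position, which is drawn as a vertical bar between them. In 2010,
Bousquet-M\'elou et al.~\cite{BCDK} added horizontal bars, which require
adjacency in value, and obtained the bivincular patterns. Already in length
three the avoiders may be counted by the Catalan numbers, by the Bell
numbers~\cite{Claesson}, or by the Fishburn numbers, which grow roughly like
$(6/\pi^2)^nn!$ according to Zagier~\cite{Zagier}. Eriksen and
Sj\"ostrand~\cite{ES} found the distributions of the smallest patterns in which
a vertical and a horizontal bar share an entry, by relating them to nestings and
crossings in matchings.

Which patterns keep the Stanley--Wilf bound? Elizalde~\cite{Elizalde} began the
asymptotic study of vincular patterns, and
Steingr\'{\i}msson~\cite[Section~8]{Survey} posed this question for them. It was
thought likely that no pattern of length greater than three with a vertical bar
would do so~\cite[Section~3]{Open}, but the semi-Baxter permutations of Bouvel
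et al.~\cite{BGRR} give an example of length four.

We answer the question for all bivincular patterns. Call a vertical bar spanning
if it ties the smallest entry to the largest one, and a horizontal bar spanning
if it ties the first entry to the last one. We show that \emph{the number of
avoiders is at most exponential if and only if all bars are spanning and no two
bars share an entry}. In other words, the short patterns of Bell and Fishburn
type are the only obstructions. The central case is that of two spanning bars,
one of each kind, with an arbitrary permutation between them.

The same question has been asked for boxed patterns, where the smallest
rectangle around an occurrence must contain no other entry. Avgustinovich,
Kitaev and Valyuzhenich~\cite{AKV} answered it in 2013 for all such patterns
except $2413$, $3142$, $2143$ and $3412$; see also the recent work of Kitaev,
Qiu and Xu~\cite{KQX}. The first two reduce to semi-Baxter permutations. We show
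that \emph{the last two are avoided by at least a fixed power of $n!$
permutations}, which completes the classification.

One might hope to run the argument of Marcus and Tardos with the bars in place.
The trouble is that deleting an entry can create an adjacency, so the avoiders
are not closed under taking subpermutations, and they need not be sparse. Take
an $m\times m$ array of dots and perturb it so that the order of positions runs
alternately up and down the columns, and the order of values alternately right
and left along the rows. For $m=3$ this gives $167852349$. The resulting
permutation contains every classical pattern of length $m$. Yet an occurrence of
a pattern with a spanning bar is confined to two rows or two columns of the
array, so it is a union of two monotone sequences.

What these permutations have in place of sparsity is planarity. We draw one
curve through the entries in order of position and another in order of value,
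and show that for an avoider there is a tree through the entries which the two
curves seldom cross. Cutting the plane open along the tree turns each curve into
a noncrossing matching, and these are easy to count. Trees with few crossings
are a standard tool in computational geometry~\cite{CW}, and short trees on
classically pattern-avoiding point sets were found by Berendsohn, Kozma and
Opler~\cite{BKO}. To find our tree we need a version of the Marcus--Tardos
theorem in which rows and columns may begin and end anywhere.

Section~\ref{sc:patterns} contains the definitions and the two obstructions. The
theorem on segments is proved in Section~\ref{sc:segments}, and
Section~\ref{sc:trees} uses it to build the tree. In Section~\ref{sc:tours} we
count the matchings and obtain the classification of bivincular patterns,
Theorem~\ref{th:main}. Boxed patterns are classified in Theorem~\ref{th:boxed}
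at the end of Section~\ref{sc:boxed}, and Section~\ref{sc:open} lists some
questions that remain.

\section{Patterns and links}\label{sc:patterns}
\noindent
Let $\calS_n$ be the set of permutations of $[n]=\{1,\dotsc,n\}$. We identify
$\pi\in\calS_n$ with its set of \emph{dots} $(i,\pi(i))$ in the plane.

\subsection{Bivincular patterns}
A \emph{bivincular pattern} of length $k$ is a triple $p=(\sigma,X,Y)$ with
$\sigma\in\calS_k$ and $X,Y\subseteq[k-1]$. An element $i\in X$ is a
\emph{vertical bar}, and it \emph{ties} the dots of $\sigma$ in positions $i$
and $i+1$. An element $j\in Y$ is a \emph{horizontal bar}, and it ties the dots
with values $j$ and $j+1$. An \emph{occurrence} of $p$ in $\pi$ is a set of $k$
dots, ordered in both coordinates as the dots of $\sigma$, in which dots tied by
a vertical bar have consecutive positions and dots tied by a horizontal bar have
consecutive values. We write $a_n(p)$ for the number of permutations in
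$\calS_n$ with no occurrence of $p$.

No permutation is both a direct sum and a skew sum of two shorter ones. Hence
the avoiders of $p$ are closed under one of these operations, and as
in~\cite{Arratia} we get
\begin{equation}\label{eq:super}
a_{m+n}(p)\ge a_m(p)\,a_n(p).
\end{equation}
In particular, $a_n(p)$ is weakly increasing if $k\ge2$.

\begin{defi}
A vertical bar is \emph{spanning} if it ties the lowest and the highest dot of
the pattern, and a horizontal bar is \emph{spanning} if it ties the leftmost and
the rightmost dot. A pattern is \emph{tame} if all its bars are spanning and no
dot is tied by two bars.
\end{defi}

A tame pattern has at most one bar of each kind.

\begin{example}
Classical patterns have no bars and are tame. The pattern
$(3671524,\{3\},\{3\})$ is tame: its vertical bar ties $7$ to $1$ and its
horizontal bar ties $3$ to $4$. Both bars of $(132,\{1\},\{1\})$ are spanning,
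but they share the entry $1$, so this pattern is not tame.
\end{example}

The first half of the next proposition is an observation of Hardarson,
see~\cite[Section~8]{Survey}. We write $B_n$ for the Bell numbers and $\xi_n$
for the Fishburn numbers.

\begin{prop}\label{pr:lower}
If $p$ has a bar that is not spanning, then $a_n(p)\ge B_n$. If some dot of $p$
is tied by a vertical and a horizontal bar, then $a_n(p)\ge2^{1-n}\xi_n$.
\end{prop}

\begin{proof}
Erasing bars, and then erasing untied dots, can only decrease $a_n(p)$. From a
vertical bar that is not spanning we keep the two tied dots and one dot above or
below both of them. The eight patterns so obtained all have $B_n$
avoiders~\cite{Claesson}. For a horizontal bar, take inverses.

For the second statement we keep only the dots tied by the two bars. After
reflections, the shared dot is the top of an ascent, and what remains is one of
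the five patterns in~\cite[Theorem~8.1]{ES}. By that theorem, $a_n(p)$ is at
least the number of matchings of $[2n]$ with no left nestings and no right
nestings, which is $\xi_n$, or at least the number $g_n$ of those with no left
nestings and no right crossings. The same theorem gives
\[
\sum_{n\ge1}\xi_nt^n=\sum_{m\ge1}\prod_{i=1}^m\bigl(1-(1-t)^i\bigr),\qquad
\sum_{n\ge1}g_nt^n=\sum_{m\ge1}\prod_{i=1}^m\bigl(1-(1+t)^{-i}\bigr).
\]
Substituting $t/(1-t)$ for $t$ in the second series gives the first. So if
$a_m(p)\ge g_m$ for all $m$, then
$\xi_n=\sum_m\binom{n-1}{m-1}g_m\le2^{n-1}a_n(p)$.
\end{proof}

In~\cite{BCDK}, bars are also allowed on the border of a pattern, forcing for
instance its first entry into position $1$. Nothing is lost by leaving them out.
If $k\ge2$, such a pattern is avoided by all permutations that start with $1$ or
by all that start with $n$.

\subsection{Links and grids}
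For $i\in[n-1]$, the $i$th \emph{vertical link} of $\pi$ is the open segment on
the line $x=i+\frac12$ between the heights $\pi(i)$ and $\pi(i+1)$. Its
\emph{ends} are the dots in positions $i$ and $i+1$. The $j$th \emph{horizontal
link} is the open segment on the line $y=j+\frac12$ between $x=\pi^{-1}(j)$ and
$x=\pi^{-1}(j+1)$, and its ends are the dots with values $j$ and $j+1$. A link
or a bar is \emph{rising} if its two dots form an increasing pair, and
\emph{falling} otherwise.

Given a tame pattern $p$, a \emph{$p$-link} is a vertical link with the same
direction as the vertical bar of $p$, or a horizontal link with the same
direction as the horizontal bar of $p$. A missing bar counts as rising.

\begin{defi}
A \emph{grid of size $K$} consists of $K$ vertical segments, at
$x_0<\dots<x_{K-1}$, and $K$ horizontal segments, at $y_0<\dots<y_{K-1}$, such
that every vertical one crosses every horizontal one. Its \emph{cell} $(a,b)$ is
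$[x_{a-1},x_a)\times[y_{b-1},y_b)$, for $a,b\in[K-1]$. A set of points
\emph{fills} the grid if it meets every cell.
\end{defi}

\begin{lemma}\label{lm:grid}
Let $p$ be a tame pattern of length $k$. If the dots of $\pi$ fill a grid of
size $k+1$ made of $p$-links, then $\pi$ contains $p$.
\end{lemma}

\begin{proof}
Represent each untied dot $(a,\sigma(a))$ by a dot of $\pi$ in the cell
$(a,\sigma(a))$. If $p$ has a vertical bar $i$, represent its two dots by the
ends of the link at $x_i$. Their positions $x_i\pm\frac12$ lie in columns $i$
and $i+1$ of the grid. Since the link crosses all the horizontal segments, one
end is below $y_0$ and the other is above $y_k$, and they come in the right
order because it is a $p$-link. If $p$ has a horizontal bar $j$, use the ends of
the link at $y_j$ in the same way. No dot of $p$ has been represented twice.

Now the dot representing $(a,b)$ lies in column $a$ of the grid, except that it
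may be left of the grid if $a=1$ and right of it if $a=k$. The corresponding
statement holds for rows. Hence the chosen dots form an occurrence of $p$.
\end{proof}

\section{Segments and fillings}\label{sc:segments}
\noindent
An \emph{arrangement} is a pair $(V,H)$ of finite sets of open vertical and
horizontal segments, no two on the same line. A \emph{filling} of it is any set
of crossing points, which we call \emph{marks}. The filling is \emph{$K$-free}
if it fills no grid of size $K$ made of segments of the arrangement. Throughout
this section $K\ge2$.

\begin{example}
If every vertical segment crosses every horizontal one, a filling is a 0-1
matrix, and the theorem of Marcus and Tardos bounds the size of a $K$-free
filling by a constant times the number of segments. If instead the arrangement
is arbitrary but all crossings are marked, being $K$-free means that the
intersection graph has no $K_{K,K}$. A linear bound is known in this case
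too~\cite{FP}.
\end{example}

We will prove a linear bound in general. We contract, as Marcus and Tardos do,
but as there are no blocks of consecutive columns we contract onto a random
sample of the segments, in the manner of Clarkson and Shor~\cite{CS}.

A \emph{window} is the set of all members of $V$ that are met by some horizontal
segment in the plane, not necessarily one from $H$.

\begin{lemma}\label{lm:windows}
For $\ell\ge1$ there are at most $2\ell|V|$ windows with $\ell$ elements.
\end{lemma}

\begin{proof}
Move a horizontal line upwards and keep the list, from left to right, of the
segments it meets. The list is empty at first and changes by $|V|$ insertions
and $|V|$ deletions, which we perform one at a time. Every window is a set of
consecutive members of the list at some moment, and each change creates at most
$\ell$ new such sets of size $\ell$.
\end{proof}

\begin{lemma}\label{lm:slide}
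Let $M$ be a $K$-free filling of $(V,H)$, and let $V'$ contain each member of
$V$ independently with probability $q>0$. Then there is a $K$-free filling $M'$
of $(V',H)$, depending on $V'$, such that
\[
|M|\le K\,\E|M'|+K|H|+4K^3q^{-K}|V|.
\]
\end{lemma}

\begin{proof}
Slide each mark to the left along its horizontal segment until it lies on a
member of $V'$. A mark that already does so stays where it is, and a mark that
never does is discarded. Let $M'$ be the set of points reached.

Suppose that a mark arrives in a cell of a grid in $(V',H)$. The right side of
that cell is part of a member of $V'$, which the mark can neither have left nor
passed. So the mark started in the same cell. Hence every grid filled by $M'$ is
filled by $M$, and $M'$ is $K$-free.

Group the marks on each horizontal segment according to where they arrive, the
discarded ones forming one group. There are at most $|M'|+|H|$ groups. Divide
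each group into sets of $K$ marks and a remainder of fewer than $K$. The
vertical segments through such a set of $K$ marks form a \emph{bundle}. No
bundle arises on $K$ different horizontal segments, for then we would have a
grid of size $K$ with all its crossings marked. If $Z$ is the number of distinct
bundles, it follows that
\[
|M|\le K(|M'|+|H|)+K^2Z.
\]

Consider a bundle arising on $h\in H$. The members of $V$ that cross $h$ weakly
between the first and the last member of the bundle form a window, and no member
of this window, except possibly the first, lies in $V'$. A window of size $\ell$
has this property with probability $(1-q)^{\ell-1}$ and accounts for at most
$\binom{\ell-2}{K-2}$ bundles. By Lemma~\ref{lm:windows},
\begin{align*}
\E Z&\le\sum_{\ell\ge K}2\ell|V|\binom{\ell-2}{K-2}(1-q)^{\ell-1}\\
&\le4K|V|\sum_{\ell\ge K}\binom{\ell-1}{K-1}(1-q)^{\ell-K}=4Kq^{-K}|V|.
\qedhere
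\end{align*}
\end{proof}

\begin{theo}\label{th:segments}
A $K$-free filling of an arrangement $(V,H)$ has at most $c_K(|V|+|H|)$ marks,
where $c_K=10K^4(2K^2)^K$.
\end{theo}

\begin{proof}
Fix $N$, and let $\gamma$ be the least number such that
$|M|\le\gamma(|V|+|H|)$ for all $K$-free fillings $M$ of arrangements with at
most $N$ segments. It is finite, since $|M|\le|V||H|$.

Given such a filling, apply Lemma~\ref{lm:slide} with $q=1/(2K^2)$. Then apply
the lemma to $M'$ with the two coordinates interchanged. We get a $K$-free
filling $M''$ of a random arrangement $(V',H')$, so
$\E|M''|\le\gamma q(|V|+|H|)$, and
\begin{align*}
|M|&\le K\bigl(K\,\E|M''|+K|V|+4K^3q^{-K}|H|\bigr)+K|H|+4K^3q^{-K}|V|\\
&\le\bigl(\gamma/2+5K^4q^{-K}\bigr)(|V|+|H|).
\end{align*}
Thus $\gamma\le\gamma/2+c_K/2$.
\end{proof}

Although we will not need it, we note a consequence for fillings of shapes. By a
row or column of a polyomino we mean a maximal horizontal or vertical run of its
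squares.

\begin{coro}
Consider a polyomino without holes which has $N$ rows and columns in total. A
0-1-filling of it with more than $c_{k+1}N$ ones contains every
$\sigma\in\calS_k$ within some rectangle of squares of the polyomino.
\end{coro}

\begin{proof}
Draw a segment along each row and column, slightly displaced so that no two are
collinear, and mark the crossings in the squares that hold a one. The marks fill
a grid of size $k+1$. As there are no holes, the rectangle enclosed by its four
outer segments lies in the polyomino. Pick a mark in each cell $(a,\sigma(a))$.
\end{proof}

\section{Distances and trees}\label{sc:trees}
\noindent
In this section $p$ is a tame pattern of length $k$, we put $c=c_{k+1}$, and
$\pi\in\calS_n$ avoids $p$, where $n\ge2$.

Let $\Gamma$ be the square lattice graph on $[n]\times[n]$, drawn with straight
edges. An edge is \emph{blocked} if it crosses a link of $\pi$, rising or
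falling. The \emph{cost} of a subgraph is its number of blocked edges, and the
\emph{distance} between two dots is the least cost of a path between them. All
distances are less than $2n$.

\begin{example}
Let $\pi=167852349$ and consider the dots $(2,6)$ and $(5,5)$. The path that
goes right and then down has cost $1$, as it crosses the link whose ends are
$(4,8)$ and $(5,5)$. The path that goes down and then right has cost $0$.
\end{example}

\begin{lemma}\label{lm:packing}
Let $s\ge1$, and let $S$ be a set of two or more dots whose pairwise distances
are all at least $s$. Then $|S|\le100cn/s$.
\end{lemma}

\begin{proof}
Since $|S|\le n$ we may assume that $s\ge12$. Put $r=\lfloor s/6\rfloor$ and
select each $p$-link independently with probability $q=2/r$. The selected links
form an arrangement $(V,H)$.

From each dot of $S$, walk to the left until a link $v\in V$ is met, and then
down along $v$ until a link $h\in H$ is met. The \emph{destination} of the dot
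is the crossing of $v$ and $h$. If the second leg reaches the bottom of $v$
without meeting $H$, the destination is $v$. If the first leg never meets $V$,
there is no second leg and the destination is the symbol $\infty$.

The destinations that are crossings form a filling $M$ of $(V,H)$. Suppose that
one of them lies in a cell of a grid in $(V,H)$. Its walk, traced backwards,
goes up and then right without passing a selected link, so it cannot leave the
cell. Hence every grid filled by $M$ is filled by the dots of $\pi$. By
Lemma~\ref{lm:grid}, $M$ is $(k+1)$-free, and by Theorem~\ref{th:segments} the
expected number of distinct destinations is at most
\begin{equation}\label{eq:dest}
\E\bigl[c(|V|+|H|)+|V|+1\bigr]\le2(c+1)qn+1.
\end{equation}

Call a dot \emph{good} if each leg of its walk passes fewer than $r$ $p$-links
before it stops. The first leg fails with probability at most
$(1-q)^r\le e^{-2}$, and so does the second leg, given $V$. Thus each dot is
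good with probability greater than $\frac12$.

The links met by the first leg, at height $y$, correspond to sign changes of
$\pi(i)-y$, so they are alternately rising and falling. The same is true of the
second leg. Hence each leg of a good dot passes fewer than $2r$ links in all.

We claim that good dots have distinct destinations. Suppose that two of them
share a destination, and that their first legs end on the line $x=i+\frac12$.
Join them by the lattice path that goes left from the higher dot to the line
$x=i+1$, then down, and then right to the lower dot. A horizontal link that
crosses the line $x=i+1$ also crosses the line $x=i+\frac12$, so each link
crossed by the vertical part of this path is passed by the second leg of the
higher dot. The path therefore costs less than $6r\le s$, a contradiction. For
the destination $\infty$ we use the line $x=1$, on which no edge is blocked.

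It follows that $|S|/2$ is at most the right-hand side of~\eqref{eq:dest}. Since
$r\ge s/12$ and $s<2n$, we obtain
$|S|\le\bigl(96(c+1)+4\bigr)n/s\le100cn/s$.
\end{proof}

Let $T$ be a subtree of $\Gamma$ that contains all dots and has the least
possible cost. After pruning, all its leaves are dots. The \emph{nodes} of $T$
are the dots and the vertices of degree at least three. They divide $T$ into
paths, which we call \emph{branches}. There are fewer than $2n$ nodes and fewer
than $2n$ branches. Let $w_e$ denote the cost of the branch $e$.

\begin{prop}\label{pr:tree}
We have $\prod_e(1+w_e)\le(300c)^{2n}$.
\end{prop}

\begin{proof}
Suppose that exactly $m\ge1$ branches have cost at least $s\ge1$. Removing their
interiors leaves $m+1$ components, which we regard as the vertices of a tree
with $m$ edges. A component without dots has degree at least three in this tree,
so more than half of the components contain a dot. Choose one dot in each of
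those.

Any two chosen dots are at distance at least $s$. Otherwise we could remove from
$T$ one of the $m$ branches that separates them and add a cheaper path between
them, obtaining a connected subgraph that contains all dots and costs less than
$T$. Lemma~\ref{lm:packing} now gives $m\le200cn/s$.

So the $i$th most expensive branch has cost at most $200cn/i$, and
\[
\prod_e(1+w_e)\le\prod_{i=1}^{2n}\frac{202cn}{i}
=\frac{(202cn)^{2n}}{(2n)!}\le(300c)^{2n}.\qedhere
\]
\end{proof}

\section{Tours and noncrossing matchings}\label{sc:tours}
\noindent
We now forget the lattice and remember $T$ only as a \emph{weighted tree}, that
is, a plane tree with a weight $w_e\ge0$ on each branch and with some nodes
distinguished as dots. A \emph{tour} of a polygonal drawing of $T$ is a simple
polygonal curve that begins and ends at dots, visits every dot and no other
node, and otherwise meets $T$ only by crossing branches, the branch $e$ at most
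$w_e$ times. A tour defines a linear order on the dots.

The next lemma is the familiar description of a curve on a surface by its normal
coordinates.

\begin{lemma}\label{lm:tours}
The tours of a weighted tree with $m\ge1$ branches define at most
$2\cdot36^m\prod_e(1+w_e)^4$ different orders.
\end{lemma}

\begin{proof}
For each order that occurs, choose a tour with as few crossings as possible. Add
a point at infinity and cut the resulting sphere open along $T$. We get a disc
whose boundary consists of $2m$ \emph{sides}, two for each branch, separated by
$2m$ \emph{corners}. Widen each corner to a short interval. The tour falls apart
into disjoint chords of the disc, so it defines a noncrossing matching of points
on the boundary.

No chord has both ends in the same corner, since the tour is simple. Suppose
that a chord has both ends on the same side, and take an innermost such chord.
Together with a piece of the branch it bounds a region that contains no other
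part of the tour or the tree. We can push the chord across the branch and save
two crossings, contrary to our choice.

Read the boundary from the beginning of a fixed corner, and call the first end
of each chord its opener and the second end its closer. In a noncrossing
matching, an opener immediately followed by a closer is matched to it. So within
each side and each corner, all closers precede all openers. A noncrossing
matching is determined by its sequence of openers and closers, and ours is
therefore determined by how many of each there are in every side and corner.
This leaves at most $(1+w_e)^2$ possibilities for each side of $e$, and at most
six for each corner, since a corner holds at most two ends.

Finally, the matching determines the order up to reversal. The ends on the two
sides of a branch are glued together in their order along the branch, and the
ends at the corners of a dot, of which there are at most two, are glued to each
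other.
\end{proof}

Everything is now in place for the classification.

\begin{theo}\label{th:main}
Let $p$ be a bivincular pattern of length $k$. If $p$ is tame, then
\[
a_n(p)\le(300c_{k+1})^{25n}
\]
for all $n$, and $\lim_{n\to\infty}a_n(p)^{1/n}$ exists and is at most
$2^{O(k\log k)}$. If $p$ is not tame, then $a_n(p)\ge B_n$ for all sufficiently
large $n$.
\end{theo}

\begin{proof}
If two parallel bars share a dot, one of them is not spanning. So a pattern that
is not tame satisfies one of the hypotheses of Proposition~\ref{pr:lower}. Since
$(\xi_n/n!)^{1/n}\to6/\pi^2$ by~\cite{Zagier}, while $(B_n/n!)^{1/n}\to0$, the
last statement follows.

Let $p$ be tame, let $n\ge2$, and put $c=c_{k+1}$ and $Q=(300c)^{2n}$. To each
avoider $\pi\in\calS_n$ we assign a tree $T$ as in Section~\ref{sc:trees}. Join
the dots from left to right by straight segments. This curve meets no lattice
points other than the dots, and the edges it crosses are exactly the blocked
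horizontal ones, so it is a tour of $T$. The same holds for the curve that joins
the dots from bottom to top. The two orders defined by these tours determine
$\pi$.

There are at most $4^{2n}$ plane trees with fewer than $2n$ branches, and at most
$2^{2n}$ ways to choose the dots among the nodes. By Proposition~\ref{pr:tree}
the weights satisfy $\prod_e(1+w_e)\le Q$, and the number of such weightings of
a given tree is at most
\[
\sum_w\frac{Q^2}{\prod_e(1+w_e)^2}\le2^{2n}Q^2,
\]
the sum being over all weightings by nonnegative integers. Using
Lemma~\ref{lm:tours} for each of the two tours, we obtain
\[
a_n(p)\le16^{2n}Q^2\bigl(2\cdot36^{2n}Q^4\bigr)^2
=4\cdot144^{4n}(300c)^{20n}\le(300c)^{25n}.
\]
The limit exists by~\eqref{eq:super} and Fekete's lemma.
\end{proof}

\section{Boxed patterns}\label{sc:boxed}
\noindent
The \emph{box} of a set of dots is the smallest closed axis-parallel rectangle
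that contains it. An occurrence of the \emph{boxed pattern} $\Bx(\sigma)$ is a
classical occurrence of $\sigma$ whose box contains no other dot. The
inequality~\eqref{eq:super} holds for boxed patterns too, for the same reason as
before.

\subsection{Digit reversal with switches}
If a pattern has a dot in the interior of its box, all its occurrences can be
destroyed by doubling every dot~\cite{AKV}. This does not work for $2143$, whose
four dots lie on the border. We start instead from the digit reversal
permutation and modify it in many places independently. The construction is a
sparse relative of the scrambled nets used in numerical
integration~\cite{Owen}.

Let $n=6^\ell$. In this subsection, positions and values run from $0$ to $n-1$
and are written in base six, a position as $\alpha_1\dotsm\alpha_\ell$ and a
value as $\beta_\ell\dotsm\beta_1$, with the most significant digit first. A
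\emph{tile of level $s$} is the rectangle obtained by prescribing
$\alpha_1,\dotsc,\alpha_{s-1}$ and $\beta_\ell,\dotsc,\beta_{s+1}$. It is
\emph{admissible} if $s$ is even, $2\le s<\ell$, and
$\alpha_{s-1}=\beta_{s+1}=1$.

Declare any set of admissible tiles to be \emph{switched}. Given a position, we
compute the digits $\beta_s$ of its value for $s=\ell,\dotsc,1$ in turn. When we
come to $\beta_s$, the tile of level $s$ is already known. We put
$\beta_s=\alpha_s$, except that the digits $2$ and $3$ are interchanged if this
tile is switched.

Each step is reversible, so we obtain a permutation, and for each $s$ there is
exactly one dot with prescribed digits $\alpha_1,\dotsc,\alpha_s$ and
$\beta_\ell,\dotsc,\beta_{s+1}$. Thus every tile contains six dots. They form
the pattern $124356$ if the tile is switched and $123456$ otherwise. In
particular, different sets of switched tiles give different permutations.

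\begin{prop}\label{pr:switch}
All these permutations avoid $\Bx(2143)$.
\end{prop}

\begin{proof}
Suppose that $L,B,T,R$ is an occurrence, listed from left to right. These dots
lie on the left, bottom, top and right sides of its box, and $L$ is lower than
$R$. At level $s$, give each dot the coarse coordinates
\[
u=\alpha_1\dotsm\alpha_s,\qquad v=\beta_\ell\dotsm\beta_s,
\]
read as integers. Its tile is determined by $\lfloor u/6\rfloor$ and
$\lfloor v/6\rfloor$.

Fix the least $s$ for which $u(R)-u(L)\ge2$; the level $s=\ell$ has this
property. By minimality, the box meets at most two columns of tiles. It also
meets at most two rows of tiles. Otherwise there would be a dot with
$u=u(L)+1$ in a row of tiles strictly between those of $B$ and $T$, and this dot
would lie in the interior of the box. So the tiles that meet the box form a
block of size at most $2\times2$, and at most one of them is switched.

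Put $\delta=u-v$. On the dots of the block, $\delta$ is a multiple of six, with
the exception of two \emph{special} dots
\[
E=(e,f+1),\qquad F=(e+1,f),\qquad e\equiv f\equiv2\pmod6,
\]
in the switched tile, if there is one. Let $d$ be the integer nearest to
$\delta/6$, and call the dots of the block with a given value of $d$ a
\emph{diagonal}. A diagonal uses consecutive values of $u$, each once, and
likewise of $v$, and it is increasing apart from the pair $(E,F)$. This has two
consequences.
\begin{itemize}
\item[(a)] If $P$ is to the left of and above $P'$, then $d(P)<d(P')$ or
$(P,P')=(E,F)$.
\item[(b)] If two dots on a diagonal differ by at least three in $u$ or in $v$,
then some dot lies strictly between them in both coordinates.
\end{itemize}

Assume first that neither $(L,B)$ nor $(T,R)$ equals $(E,F)$. By (a),
\begin{equation}\label{eq:d1}
d(B)-d(L)\ge1,\qquad d(R)-d(T)\ge1.
\end{equation}
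Since $v(L)\le v(R)$, we have $\delta(R)-\delta(L)\le u(R)-u(L)$. The latter
difference is at most $11$, and at most $9$ if $L$ or $R$ is special. In the
same way, $u(B)\le u(T)$ gives $\delta(B)-\delta(T)\le v(T)-v(B)$, with the same
bounds. Hence
\begin{equation}\label{eq:d2}
d(R)-d(L)\le1,\qquad d(B)-d(T)\le1.
\end{equation}
The two differences in~\eqref{eq:d1} have the same sum as those
in~\eqref{eq:d2}, so all four are equal to $1$. Thus $L$ and $T$ lie on one
diagonal, and $B$ and $R$ on the next. As the interior of the box is empty, (b)
gives $u(T)-u(L)\le2$ and $v(R)-v(B)\le2$. At most one of $B$ and $L$ is
special, so
\[
5\le\delta(B)-\delta(L)
\le\bigl(u(T)-u(L)\bigr)+\bigl(v(R)-v(B)\bigr)\le4,
\]
which is absurd.

Assume next that $(L,B)=(E,F)$. The levels $s-1$ and $s+1$ are odd, so every dot
has $\alpha_{s-1}=\beta_{s-1}$ and $\alpha_{s+1}=\beta_{s+1}$. By (a) we have
$d(T)<d(R)$, and hence $d(T)<d(E)$ or $d(R)>d(E)$.

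If $d(T)<d(E)$, then $u(T)\ge e+1$ forces $v(T)\ge f+7$. The tile above the
switched one contains a dot $(e,f+6)$. This dot has the same $u$ as $E$, and its
next digit $\alpha_{s+1}$ is $2$ while that of $E$ is $1$. So it lies
horizontally between $E$ and $F$. It also lies vertically between $B$ and $T$,
and thus in the interior of the box.

If $d(R)>d(E)$, then $v(R)\ge f+1$ forces $u(R)\ge e+7$. The dot $(e+6,f)$ has
the same $v$ as $F$, and its next digit $\beta_{s-1}$ is $2$ while that of $F$
is $1$. So it lies vertically between $F$ and $E$, and again in the interior of
the box.

The last case, $(T,R)=(E,F)$, is the previous one rotated by a half turn. Here
$d(B)>d(E)$ gives $v(B)\le f-6$, and $d(L)<d(E)$ gives $u(L)\le e-6$. The dot in
the interior is then $(e+1,f-5)$ or $(e-5,f+1)$, respectively, whose next digit
is $0$.
\end{proof}

\begin{coro}\label{co:2143}
For all sufficiently large $n$ we have $a_n(\Bx(2143))\ge(n!)^{1/1200}$.
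\end{coro}

\begin{proof}
For length $m=6^\ell$ there are $\lfloor(\ell-1)/2\rfloor\,m/216$ admissible
tiles, and hence at least $m^{(\theta-o(1))m}$ avoiders, where
$\theta=1/(432\log_26)>1/1117$. For general $n$, let $m$ be the largest power of
six not exceeding $n/\log n$, and use $a_n\ge a_m^{\lfloor n/m\rfloor}$, which
follows from~\eqref{eq:super}.
\end{proof}

\subsection{The classification}
In the following theorem, the exponential cases and the lower bound for patterns
with an interior dot are not new, see~\cite{AKV,KQX}. We include their short
proofs for completeness.

\begin{theo}\label{th:boxed}
The number $a_n(\Bx(\sigma))$ is at most exponential in $n$ if and only if
$\sigma$ is one of
\[
1,\ 12,\ 21,\ 132,\ 213,\ 231,\ 312,\ 2413,\ 3142.
\]
For every other $\sigma$ there is an $\varepsilon>0$ such that, for all
sufficiently large $n$,
\[
(n!)^{1/1200}\le a_n(\Bx(\sigma))\le(n!)^{1-\varepsilon}.
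\]
\end{theo}

\begin{proof}
The lines through a classical occurrence $L,T,B,R$ of $2413$ cut its box into
$3\times3$ parts. If $\pi$ contains the tame pattern $(2413,\{2\},\emptyset)$,
there is such an occurrence whose central part is empty. Choose one with the
fewest dots in its box. A dot in the part above, below, left of or right of the
centre could replace $T$, $B$, $L$ or $R$, respectively, so these four parts are
empty. But then a dot in the north-west, south-east, south-west or north-east
part could replace $T$, $B$, $L$ or $R$, respectively. So $\pi$ contains
$\Bx(2413)$, and Theorem~\ref{th:main} gives an exponential bound for this
pattern. Its reverse is $\Bx(3142)$. The seven shorter patterns in the list
occur as boxed patterns within every occurrence of $\Bx(2413)$.

The only other permutations with all dots on the border of their box are $2143$
and its reverse $3412$, and Corollary~\ref{co:2143} covers them. So suppose that
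$\sigma$ has an interior dot $P$. It cannot be adjacent in both position and
value to one dot in increasing order and to another in decreasing order, and by
symmetry we may assume that it has no such neighbour in increasing order. Take
any permutation of length $\lfloor n/2\rfloor$ and replace each dot by an
increasing pair, adjacent in position and value. In an occurrence of
$\Bx(\sigma)$, the partner of the dot representing $P$ would lie in the box,
which is impossible. Hence $a_n(\Bx(\sigma))\ge\lfloor n/2\rfloor!$.

For the upper bound, let $\sigma\in\calS_k$ with $k\ge3$, and divide the
positions of an avoider into $k$ intervals of nearly equal length. The avoider
is determined by its $k$ restrictions, which are avoiders too, and by the word
that tells in which interval each of the values $1,\dotsc,n$ lies. This word
does not contain $\sigma^{-1}(1)\dotsm\sigma^{-1}(k)$ as a factor, so there are
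at most $k^k\lambda^n$ choices for it, where $\lambda=(k^k-1)^{1/k}<k$.
Repeating the division takes $\log_kn+O(1)$ rounds and produces $O(n)$ intervals
in all. Thus $a_n(\Bx(\sigma))\le n^{n\log_k\lambda}\,2^{O(n)}$.
\end{proof}

\section{Mesh patterns and open problems}\label{sc:open}
\noindent
Bivincular and boxed patterns are both special cases of the mesh patterns of
Br\"and\'en and Claesson~\cite{BC}, where any set of regions in the diagram may
be required to be empty. We have not classified these, and the contrast between
$\Bx(2413)$ and $\Bx(2143)$ shows that a general criterion must be sensitive to
the order of the dots around an empty region. A natural next case is that of a
single bounded empty region, which is to say a barred pattern whose one barred
entry is not extreme. Is the number of avoiders always at most exponential?

Theorem~\ref{th:main} leaves room between the Bell numbers and $n!$. By
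Proposition~\ref{pr:lower}, a pattern in which a vertical and a horizontal bar
share a dot has at least $\gamma^nn!$ avoiders for some $\gamma>0$. Which of the
other patterns with bars of both kinds have this property? Does
$(a_n(p)/n!)^{1/n}$ converge for them, as it does for the Fishburn numbers?

Finally, we have made no effort to optimize the exponents in
Theorem~\ref{th:boxed}. Does $\log a_n(\Bx(\sigma))/\log n!$ converge, and what
is the limit for $\sigma=2143$?

\end{document}
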